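\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}[1]{{}^{#1}\!A}
\newcommand{\st}{\le_{\mathrm{st}}}

\title{Asymptotically linear iterated function systems\\ on the real line with unbounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov chains $X_n=\Psi_n(X_{n-1})$ on $\R$ generated by i.i.d.\ random maps for which $\Psi(x)/x$ has a limit in law at each end of the line. Alsmeyer, Brofferio and Buraczewski found the stationary tails when $\Psi$ stays within a bounded distance of its linear part, leaving open the unilateral case with equal exponents. We prove that regular variation of the tails requires no error bound and no rate of convergence, provided that some moment beyond the tail index $\kappa$ is finite. No moment of order $t^{\kappa+o(1)}$ suffices for this. Under the usual moment assumptions of order $\kappa$, exact power tails with positive constants follow from a sharp Dini condition on one scalar function. We also settle the open case, in which the right tail is asymptotic to $Ct^{-\kappa}\log t$. The proofs use a discrete Tanaka formula in place of renewal theory.
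\end{abstract}

\section{Introduction}

Let $\Psi,\Psi_1,\Psi_2,\ldots$ be i.i.d.\ random maps of the real line, with $(\omega,x)\mapsto\Psi(\omega,x)$ measurable, and let $X_n=\Psi_n(X_{n-1})$ be the iterated function system they generate. We call it asymptotically linear if there are real random variables $\A-,\A+$ such that
\begin{equation}\label{AL}
\Psi(x)/x\ \longrightarrow\ \A\pm\quad\text{in law as }x\to\pm\infty .
\end{equation}
Its linear part is $\Lambda(x)=\A+x^+-\A-x^-$, where $x^\pm=\max(\pm x,0)$. Alsmeyer, Brofferio and Buraczewski \cite{ABB} studied such systems under the stronger assumption
\begin{equation}\label{bounded}
\sup_{x\in\R}|\Psi(x)-\Lambda(x)|\le B,\qquad \E B^\kappa<\infty,
\end{equation}
where $\kappa$ is the tail index. This article determines
\begin{itemize}
\item what \eqref{AL} implies about the tails of a stationary law when no rate is given, and
\item how much more is needed for exact asymptotics, whatever the signs of the slopes $\A\pm$.
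\end{itemize}
The following models satisfy \eqref{AL} but in general not \eqref{bounded}.
\begin{itemize}
\item[(i)] \emph{Sublinear noise}: $\Psi(x)=\Lambda(x)+Zf(x)+B$ with $f(x)=o(|x|)$.
\item[(ii)] \emph{Slowly converging slopes}: $\Psi(x)=\Lambda(x)\big(1+\alpha/\log(e+|x|)\big)+B$.
\item[(iii)] \emph{Branching with immigration in a random environment}: $\Psi(x)$ is the size of the generation that follows one of size $\lfloor x^+\rfloor$.
\end{itemize}

The subject goes back to Kesten \cite{Kesten} and Goldie \cite{Goldie}. In \cite{ABB}, Goldie's theory was extended to two distinct slopes by Markov renewal theory, and positivity of the constants was proved by a separate argument based on \cite{BD}. The method has since been applied to affine maps in a finite Markovian environment \cite{AB}. One configuration is left open in \cite{ABB}, namely the unilateral case in which both half-lines have the same exponent. An extra factor in the tail is anticipated there, by analogy with the work of Damek and Zienkiewicz \cite{DZ} on triangular matrices. Theorem~\ref{thm3}(c) below identifies it.

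More is known for chains with only one end, because $\log X_n$ is then an asymptotically homogeneous Markov chain. Without a rate, Borovkov and Korshunov \cite{BK} obtained the tail on the logarithmic scale. Exact asymptotics under integrable rates are due to them, to Korshunov (see \cite{Kor}), and to Denisov, Korshunov and Wachtel \cite{DKW1,DKW2}. The latter authors recognized that only the rate of convergence of one exponential moment of the jumps matters. The Dini condition in Theorem~\ref{thm2} is a two-ended version of theirs, and for a chain with one end, parts (b) and (c) of that theorem are close to their results. The closest predecessor of Theorem~\ref{thm1} is the work of Cline \cite{Cline}, who proved regular variation for irreducible nonlinear AR-ARCH models driven by noise with a density. We need neither smoothness nor irreducibility.

Our main tool is a Tanaka-type identity. It writes a truncated form of Goldie's constant as the integral of a nonnegative function, and this yields a priori bounds, slow variation and positivity together. We combine it with a known device, the identification of scaling limits by a theorem of Choquet--Deny type; see for instance \cite{BBE}.

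\section{Basic assumptions and main results}

Condition \eqref{AL} is assumed throughout. We identify $\bS=\{-,+\}$ with $\{-1,1\}$, write $\st$ for the stochastic order, and put
\[
Kf(x)=\E f(\Psi(x)),\qquad K_0f(x)=\E f(\Lambda(x)).
\]
The letter $\nu$ always denotes a stationary law, which need not be unique. For nonempty $E\subseteq\bS$, let
\[
\R_E=\bigcup_{\delta\in E}\{x:\delta x\ge0\},\qquad |x|_E=|x|\1_{\R_E}(x),\qquad N_E(t)=\nu(|x|_E>t).
\]
We write $N_\pm$ for $N_{\{\pm\}}$ and $N$ for $N_\bS$. We call $\nu$ \emph{unbounded in $E$} if $N_E(t)>0$ for all $t$.

For $\delta,\epsilon\in\bS$ and $\theta\ge0$, define
\[
Q_{\delta\epsilon}(dy)=\Prob\big[\epsilon\Lambda(\delta)>0,\ \log|\A\delta|\in dy\big],\qquad p_{\delta\epsilon}(\theta)=\int e^{\theta y}\,Q_{\delta\epsilon}(dy).
\]
Let $P(\theta)=(p_{\delta\epsilon}(\theta))$, and let $P_E(\theta)$ be its restriction to $E\times E$. Up to reflection there are three cases, named as in \cite{ABB}.
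\begin{description}
\item[Case 1 (irreducible).] $Q_{-+}\ne0$ and $Q_{+-}\ne0$.
\item[Case 2 (unilateral).] $Q_{-+}\ne0$ and $Q_{+-}=0$.
\item[Case 3 (separated).] $Q_{-+}=Q_{+-}=0$.
\end{description}
The \emph{classes} are $\bS$ in Case 1, and $\{-\}$ and $\{+\}$ otherwise. Their return measures are the subprobabilities
\[
F_{\bS}=Q_{++}+Q_{+-}*\sum_{n\ge0}Q_{--}^{*n}*Q_{-+},\qquad F_{\{\delta\}}=Q_{\delta\delta}.
\]
A class $E$ has \emph{index} $\kappa>0$ if $P_E(\kappa)$ is finite with spectral radius one and $F_E$ is not concentrated on any $d\Z$, $d>0$. The second requirement is the lattice condition of \cite{ABB}, in the form given in Subsection~4.3 there. For statements about the whole line we assume:
\begin{itemize}
\item[(K)] $P(\kappa)$ is finite with spectral radius one, and every class $E$ for which $P_E(\kappa)$ has spectral radius one has index $\kappa$. These classes are called \emph{leading}.
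\end{itemize}

Let $E$ have index $\kappa$. Let $u,v$ be the positive left and right fixed vectors of $P_E(\kappa)$ with $\sum_\delta u_\delta=u^\top v=1$, and put
\[
m=u^\top P_E'(\kappa)v,\qquad V(x)=\sum_{\delta\in E}v_\delta(x^\delta)^\kappa .
\]
Under the moment assumptions below, $0<m<\infty$. We have $K_0V=V$ on $\R_E$, and we measure the failure of this identity for $K$ by the \emph{defect}
\[
\Delta(x)=\frac{KV(x)}{V(x)}-1,\qquad x\in\R_E\setminus\{0\}.
\]
Finally, for $s>0$, put
\begin{equation}\label{defL}
S(s)=\int_{\R\setminus\R_E}K(V\wedge s)\,d\nu,\qquad L(s)=\int_{\R_E\cap\{V\le s\}}(KV-V)\,d\nu+S(s).
\end{equation}
The nondecreasing function $S$ measures the influx from the other half-line and vanishes in Case 1. We attach a subscript to $m$, $S$ or $L$ when the class has to be named.

\medskip\noindent\textbf{\emph{No rate of convergence.}} The first theorem covers all three cases.

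\begin{Theorem}\label{thm1}
Assume (K) and
\begin{equation}\label{qmom}
\sup_{x\in\R}\frac{\E|\Psi(x)|^q}{(1+|x|)^q}<\infty\quad\text{for some }q>\kappa .
\end{equation}
Let $\nu$ be unbounded in some leading class. Then the following hold as $t\to\infty$.

(a) $N$ is regularly varying with index $-\kappa$.

(b) Unless $P(\kappa)$ is the identity matrix, $N_\pm(t)/N(t)\to\bar u_\pm$, where $\bar u$ is the unique probability vector with $\bar u^\top P(\kappa)=\bar u^\top$.

(c) For each leading class $E$,
\[
N_E(t)=\frac{L_E(t^\kappa)}{\kappa m_E\,t^\kappa}+o(N(t)).
\]
\end{Theorem}

In Case 1, therefore, every stationary law with unbounded support satisfies $N_\pm(t)\sim u_\pm L(t^\kappa)/(\kappa mt^\kappa)$ with $L$ slowly varying. Its tails are exact powers of order $\kappa$ if and only if $L$ has a finite positive limit. The next result shows that \eqref{qmom} cannot be relaxed to any moment of order $t^{\kappa+o(1)}$.

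\begin{Prop}\label{counter}
Let $\kappa>0$, and let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing with $\log\varphi(t)\sim\kappa\log t$. There is a continuous random map $\Psi$ in Case 1 with the following properties. Condition (K) holds, the convergence in \eqref{AL} is almost sure, and $|\Psi(x)|\le\max(M|x|,B)$ with $M$ constant and $\E\varphi(B)<\infty$. The stationary law is unique and has unbounded support, but $N$ is not regularly varying.
\end{Prop}

\noindent\textbf{\emph{Moments of order $\kappa$.}} We now replace \eqref{qmom} by the assumption that, for some random variables $M,B\ge0$,
\begin{equation}\label{dom}
|\Psi(x)|_E\st M|x|+B\quad(x\in\R_E),\qquad \E M^\kappa\log^+\!M<\infty,\quad\E B^\kappa<\infty .
\end{equation}
A function $f\ge0$ on $\R_E$ is called \emph{Dini} if
\[
\sum_{n\ge n_0}\sup\{f(x):e^n<|x|\le e^{n+1}\}<\infty\quad\text{for some }n_0.
\]
If $f(\delta t)$ is eventually nonincreasing in $t$ for each $\delta\in E$, this means that $\int^\infty f(\delta t)\,dt/t<\infty$ for each $\delta\in E$.

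\begin{Theorem}\label{thm2}
Let the class $E$ have index $\kappa$ and satisfy \eqref{dom}. Let $\nu$ be unbounded in $E$, and let $1+S$ be slowly varying, as it is whenever $S$ is bounded.

(a) If $\Delta^-$ is Dini, then $L$ is slowly varying and
\begin{equation}\label{asym}
N_\delta(t)\ \sim\ \frac{u_\delta}{\kappa m}\,\frac{L(t^\kappa)}{t^\kappa},\qquad\delta\in E.
\end{equation}

(b) Let $|\Delta|$ be Dini. If $S$ is unbounded, then $L\sim S$. If $S$ is bounded, then
\begin{equation}\label{const}
\lim_{t\to\infty}t^\kappa N_\delta(t)=C_\delta:=\frac{u_\delta}{\kappa m}\int_\R(KV-V)\,d\nu\ \in(0,\infty),\qquad\delta\in E.
\end{equation}

(c) Let $S$ be bounded. Suppose that $\Delta(x)$ has constant sign for large $|x|$, that $|\Delta(\delta t)|$ is eventually nonincreasing in $t$ for each $\delta\in E$, and that $|\Delta|$ is not Dini. Then $t^\kappa N_E(t)$ tends to $\infty$ if the sign is positive and to $0$ if it is negative.
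\end{Theorem}

Thus the Dini condition is necessary and sufficient for monotone defects of one sign. By Proposition~\ref{counter}, the condition on $\Delta^-$ in (a) cannot be dropped. If $\nu$ is bounded in $E$, then $V$ is integrable, and \eqref{const} holds with $C_\delta=0$.

\medskip\noindent\textbf{\emph{The unilateral case.}} Here $\Lambda$ never maps the right half-line into $(-\infty,0)$, but $\Psi$ may do so. We measure this return flow by
\[
\beta(x)=x^{-\kappa}\,\E(\Psi(x)^-)^\kappa,\qquad x>0 .
\]
Below, $C_\delta$ is given by \eqref{const} for the class $\{\delta\}$, for which $u=v=1$ and $m=p'_{\delta\delta}(\kappa)$.

\begin{Theorem}\label{thm3}
In Case 2, assume (K) and
\begin{equation}\label{dom0}
|\Psi(x)|\st M_0(1+|x|)\quad(x\in\R),\qquad\E M_0^\kappa<\infty .
\end{equation}
Suppose that each leading class satisfies \eqref{dom} and that its $|\Delta|$ is Dini. Let $\nu$ be any stationary law.

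(a) If $p_{--}(\kappa)<1=p_{++}(\kappa)$ and $\beta$ is Dini, then $t^\kappa N_+(t)\to C_+$.

(b) If $p_{--}(\kappa)=1>p_{++}(\kappa)$ and $\beta$ is Dini, then
\[
t^\kappa N_-(t)\to C_-,\qquad t^\kappa N_+(t)\to\frac{p_{-+}(\kappa)}{1-p_{++}(\kappa)}\,C_- .
\]

(c) If $p_{--}(\kappa)=p_{++}(\kappa)=1$ and $\beta(x)\log x$ is Dini, then
\[
t^\kappa N_-(t)\to C_-,\qquad \frac{t^\kappa}{\log t}\,N_+(t)\to\frac{p_{-+}(\kappa)}{p_{++}'(\kappa)}\,C_- .
\]
If moreover $C_-=0$, then $t^\kappa N_+(t)\to C_+$.

\smallskip\noindent In these statements $C_\delta$ is finite, and it is positive if and only if $\nu$ is unbounded in $\{\delta\}$.

\smallskip
(d) The factor $\log x$ in (c) is needed. Let $p_{--}(\kappa)=p_{++}(\kappa)=1$, let $\nu$ be unbounded in $\{-\}$, and let $\beta$ be eventually nonincreasing. If $\beta(x)\log x$ is not Dini, then $\limsup_{t\to\infty}t^\kappa N_+(t)/\log t=\infty$.
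\end{Theorem}

These results contain Theorems 2.1--2.3 of \cite{ABB} together with the positivity statements of Section~8 there. Indeed, \eqref{bounded} and the moment conditions of \cite{ABB} give \eqref{dom}, and also \eqref{dom0} for parts (b) and (c) of their Theorem~2.2. For $y,z\ge0$ we have
\[
|y^\kappa-z^\kappa|\le C\big(|y-z|^\kappa+\1_{\{\kappa>1\}}|y-z|z^{\kappa-1}\big),
\]
so H\"older's inequality gives $\Delta(x)=O(|x|^{-(\kappa\wedge1)})$. Moreover, $S\le\E B^\kappa$ for the class $\{-\}$ in Case 2 and for both classes in Case 3, and $\beta(x)\le x^{-\kappa}\E B^\kappa$ in Case 2. Even under \eqref{bounded}, Theorem~\ref{thm3}(c) is new, and Theorem~\ref{thm3}(b) removes the moment of order larger than $\kappa$ that is required in \cite[Thm.~2.2(c)]{ABB}.

We do not treat arithmetic classes or the case $m=\infty$. For oscillating defects that are not Dini, our criterion for an exact power tail, Theorem~\ref{thm1}(c), involves $\nu$ and not only $\Psi$.

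\subsection{Examples}

In both examples we assume Case 1, condition (K), and that $\nu$ has unbounded support.

\subsubsection*{Sublinear noise}
In model (i), let $f$ be locally bounded and let $\A\pm,Z,B$ have a moment of order larger than $\kappa$. Then Theorem~\ref{thm1} applies for every $f(x)=o(|x|)$. If $|f(x)/x|^{\kappa\wedge1}$ is Dini, then so is $|\Delta|$, and \eqref{const} holds.

\subsubsection*{Slowly converging slopes}
Since \eqref{AL} involves no rate, it survives conjugation by regularly varying maps, and this can be used to find the slowly varying factor. In model (ii), let $|\A\pm|$ be bounded away from $0$ and $\infty$, and let $B$ be bounded. Put $\gamma=\kappa\alpha/m$. The equation $(I-P(\kappa))z=\kappa\alpha v-\gamma P'(\kappa)v$ has a solution $z$, because its right side is orthogonal to $u$. Take an increasing homeomorphism $g$ of $\R$ with $g(0)=0$ and
\[
V(g(\delta t))=t^\kappa(\log t)^{-\gamma}(v_\delta+z_\delta/\log t)\quad\text{for large }t.
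\]
A Taylor expansion gives
\[
K(V\circ g)(\delta t)=\frac{t^\kappa}{(\log t)^{\gamma}}\Big(v_\delta+\frac{[\kappa\alpha v-\gamma P'(\kappa)v+P(\kappa)z]_\delta}{\log t}+O\big((\log t)^{-2}\big)\Big).
\]
Hence $g\circ\Psi\circ g^{-1}$ has slopes $\A\pm$ and defect $O((\log|x|)^{-2})$. By Theorem~\ref{thm2}(b),
\[
N_\pm(t)\sim Cu_\pm\,t^{-\kappa}(\log t)^{\kappa\alpha/m}\quad\text{for some }C\in(0,\infty).
\]

\subsection{Structure of the paper}

Section~\ref{pre} contains the Tanaka formula and the description of scaling limits. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{s1}, \ref{s2} and \ref{s3}, and Proposition~\ref{counter} in Section~\ref{s4}. Section~\ref{s5} shows that the logarithmic factor occurs in the AR(1) model with ARCH(1) errors. Unadorned $C$ and $c$ denote positive constants that may depend on $\Psi$ and $\nu$.

\section{Prerequisites}\label{pre}

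\subsection{Power functions}

Let $E$ have index $\kappa$, and put $\widehat F(\theta)=\int e^{\theta y}F_E(dy)$. In Case 1, both diagonal entries of $P(\kappa)$ are less than one, and
\[
\det(I-P(\theta))=(1-p_{--}(\theta))(1-\widehat F(\theta))\quad\text{whenever }p_{--}(\theta)<1 .
\]
So $\widehat F(\kappa)=1$ in all cases. Since $\widehat F$ is strictly convex and $\widehat F(0)\le1$, we have $\widehat F<1$ on $(0,\kappa)$ and $\widehat F>1$ on $(\kappa,\infty)$. By convexity, $p_{\delta\delta}(\kappa)<1$ implies $p_{\delta\delta}<1$ on $(0,\kappa]$.

Consequently, under (K), $P(\theta)$ has spectral radius less than one for $0<\theta<\kappa$. If in addition $P(q)$ is finite for some $q>\kappa$, then all $r>\kappa$ close enough to $\kappa$ satisfy
\begin{equation}\label{rchoice}
\begin{gathered}
I-P(r)\text{ is invertible},\qquad p_{\delta\delta}(r)<1\text{ whenever }p_{\delta\delta}(\kappa)<1,\\
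P_E(r)\text{ has spectral radius larger than one for each leading class }E.
\end{gathered}
\end{equation}

For $w\in\R^2$, let $W_{w,\theta}(x)=w_-(x^-)^\theta+w_+(x^+)^\theta$. If the variables $|\Psi(x)/x|^\theta$, $|x|\ge1$, are uniformly integrable, then \eqref{AL} gives
\begin{equation}\label{KW}
KW_{w,\theta}(x)=W_{P(\theta)w,\theta}(x)+o(|x|^\theta)\quad\text{as }|x|\to\infty .
\end{equation}
Assume (K) and one of \eqref{qmom}, \eqref{dom0}. For $0<\theta<\kappa$, take $w=(I-P(\theta))^{-1}(1,1)^\top$, whose entries are at least one. Then \eqref{KW} shows that, for some $\gamma<1$,
\begin{equation}\label{drift}
KW_{w,\theta}(x)\le\gamma W_{w,\theta}(x)\quad\text{for large }|x|.
\end{equation}
By the following standard lemma, $\int|x|^\theta d\nu<\infty$ for these $\theta$.

\begin{Lemma}\label{moment}
If $U,h\ge0$ are finite functions and $KU\le\gamma U+h$ with $\gamma<1$, then $\int U\,d\nu\le(1-\gamma)^{-1}\int h\,d\nu$.
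\end{Lemma}

\begin{proof}
We have $K^nU\le\gamma^nU+\sum_{j<n}\gamma^jK^jh$. Hence
\[
\int U\wedge s\,d\nu=\int K^n(U\wedge s)\,d\nu\le\int(\gamma^nU)\wedge s\,d\nu+(1-\gamma)^{-1}\int h\,d\nu .
\]
Let $n\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{A Tanaka formula}

In this subsection $E$ is a class with index $\kappa$, and we assume that
\begin{equation}\label{UI}
\text{the variables }|\Psi(x)|_E^\kappa/(1+|x|)^\kappa,\ x\in\R_E,\text{ are uniformly integrable}.
\end{equation}
This follows from \eqref{qmom} and also from \eqref{dom}. It implies that $KV$ is locally bounded on $\R_E$ and that $\Delta(x)\to0$ as $|x|\to\infty$. For $\delta\in E$, the ratio $V(\Psi(x))/V(x)$ converges in law, as $\delta x\to\infty$, to
\[
Y_\delta=V(\Lambda(\delta))/v_\delta,\qquad\text{where }\E Y_\delta=1 .
\]
At least one $Y_\delta$ is not a.s.\ equal to one, since otherwise $F_E$ would be concentrated at $0$. For $x\in\R_E$, define
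\[
G_s(x)=\begin{cases}\E\big(V(\Psi(x))-s\big)^+&\text{if }V(x)\le s,\\[1mm] \E\big(s-V(\Psi(x))\big)^+&\text{if }V(x)>s.\end{cases}
\]
This is the expected one-step increment of the discrete local time of $V(X_n)$ at level $s$.

\begin{Lemma}\label{tanaka}
$L(s)=\int_{\R_E}G_s\,d\nu$ for all $s>0$. In particular, $L\ge0$.
\end{Lemma}

\begin{proof}
Let $f=V\wedge s$. Since $z\wedge s=z-(z-s)^+=s-(s-z)^+$,
\begin{equation}\label{Gid}
Kf-f=(KV-V)\1_{\{V\le s\}}-G_s\quad\text{on }\R_E,
\end{equation}
while $Kf-f=Kf$ off $\R_E$. As $f$ is bounded, $\int(Kf-f)\,d\nu=0$.
\end{proof}

\begin{Lemma}\label{local}
There are $\lambda>1$, $s_0$ and $C$ such that
\[
\int_{\{s<V\le\lambda s\}}V\,d\nu\le CL(s)\quad\text{for all }s\ge s_0 .
\]
\end{Lemma}

\begin{proof}
Choose $\lambda>1$ such that each nonconstant $Y_\delta$ satisfies $\Prob[Y_\delta>\lambda^3]>0$ and $\Prob[Y_\delta<\lambda^{-3}]>0$. Fix such a $\delta$, let $s$ be large, and let $\delta x>0$ and $\lambda^{-2}s<V(x)\le\lambda^2s$. By weak convergence, each of the events $V(\Psi(x))>\lambda s$ and $V(\Psi(x))<s/\lambda$ has probability at least $c$. Thus $G_s(x)\ge cs$, and Lemma~\ref{tanaka} gives
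\begin{equation}\label{window}
s\,\nu(\delta x>0,\ \lambda^{-2}s<V\le\lambda^2s)\le CL(s).
\end{equation}
If instead $Y_\delta=1$ a.s., then we are in Case 1 and \eqref{window} holds for $-\delta$. For large $\delta x$, with probability at least $c$, the point $\Psi(x)$ has sign $-\delta$ and satisfies $\lambda^{-1}<V(\Psi(x))/V(x)<\lambda$. By stationarity,
\[
c\,\nu(\delta x>0,\ s<V\le\lambda s)\le\nu(\delta x<0,\ \lambda^{-1}s<V\le\lambda^2s)\le CL(s)/s .\qedhere
\]
\end{proof}

\subsection{Scaling limits}

We use the following case of Deny's theorem \cite{Deny}. \emph{Let $F$ be a finite measure on $\R$ that is not concentrated on any $d\Z$, and let $h\ge0$ be locally integrable with $h=h*F$. Then $h$ is a.e.\ equal to a nonnegative linear combination of the functions $e^{-\theta y}$, where $\theta$ runs through the real roots of $\int e^{\theta y}F(dy)=1$.}

In this subsection, either $D$ is a class with index $\kappa$, or $D=\bS$ and (K) holds. We fix $0<\theta\le\kappa\le r$ such that $p_{\delta\delta}(r)<1$ for each $\delta\in D$ with $p_{\delta\delta}(\kappa)<1$.

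\begin{Lemma}\label{liouville}
Let $\mu$ be a measure on $\R_D\setminus\{0\}$ that agrees there with $\mu K_0$, and suppose that $\mu(|x|>a)\le C(a^{-\theta}+a^{-r})$ for all $a>0$. Then $\mu(\delta x>a)=c_\delta a^{-\kappa}$ for $\delta\in D$ and $a>0$, where $(c_\delta)$ is a nonnegative left fixed vector of $P_D(\kappa)$, possibly zero.
\end{Lemma}

\begin{proof}
The functions $h_\delta(y)=\mu(\delta x>e^y)$ satisfy $h_\epsilon=\sum_{\delta\in D}h_\delta*Q_{\delta\epsilon}$. We make two observations.

First, suppose that $h_\delta=h_\delta*F_E$ for a class $E$ with index $\kappa$. The only positive root of $\widehat F=1$ is $\kappa$, and $h_\delta$ is right-continuous and vanishes at $+\infty$. So Deny's theorem gives $h_\delta(y)=c_\delta e^{-\kappa y}$. This settles the case $D=\{\delta\}$.

Second, if $p_{\delta\delta}(\kappa)<1$, then
\[
h_\delta*Q_{\delta\delta}^{*n}(y)\le C\big(e^{-\theta y}p_{\delta\delta}(\theta)^n+e^{-ry}p_{\delta\delta}(r)^n\big)\to0 .
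\]
So an equation $h_\delta=h_\delta*Q_{\delta\delta}+f$ with $f\ge0$ implies $h_\delta=f*\sum_nQ_{\delta\delta}^{*n}$.

In Case 1, the second observation gives $h_-=h_+*Q_{+-}*\sum_nQ_{--}^{*n}$, and hence $h_+=h_+*F_\bS$. Thus $h_+$, and then $h_-$, is a multiple of $e^{-\kappa y}$.

In Cases 2 and 3 with $D=\bS$, we have $h_-=h_-*Q_{--}$. One of the two observations applies and gives $h_-(y)=c_-e^{-\kappa y}$. Therefore
\[
h_+(y)=h_+*Q_{++}(y)+c_-p_{-+}(\kappa)e^{-\kappa y}.
\]
If $p_{++}(\kappa)<1$, the second observation shows that $h_+$ is a multiple of $e^{-\kappa y}$. If $p_{++}(\kappa)=1$, iteration gives $h_+(y)\ge nc_-p_{-+}(\kappa)e^{-\kappa y}$ for all $n$. Then $c_-p_{-+}(\kappa)=0$, and the first observation applies.

In all cases, substituting into the equations for the $h_\delta$ shows that $(c_\delta)$ is a fixed vector.
\end{proof}

\begin{Prop}\label{scaling}
Assume \eqref{UI} with $D$ in place of $E$. Let $b(t)>0$ be such that, for every $a>0$ and with $C$ independent of $a$,
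\begin{gather}
\limsup_{t\to\infty}N_D(at)/b(t)\le C(a^{-\theta}+a^{-r}),\label{tight}\\
\lim_{\eta\downarrow0}\limsup_{t\to\infty}\frac1{t^\kappa b(t)}\int_{\R_D\cap\{|x|\le\eta t\}}\E\big[|\Psi(x)|_D^\kappa;\,|\Psi(x)|_D>at\big]\,\nu(dx)=0,\label{jump}\\
\int_{\R\setminus\R_D}\Prob\big[|\Psi(x)|_D>at\big]\,\nu(dx)=o(b(t)).\label{influx}
\end{gather}
Then every sequence $t\to\infty$ has a subsequence along which
\[
\frac{N_\delta(at)}{b(t)}\to c_\delta a^{-\kappa}\qquad\text{and}\qquad\frac{L_E(t^\kappa)}{t^\kappa b(t)}\to\kappa m_E\sum_{\delta\in E}c_\delta
\]
for all $a>0$, all $\delta\in D$ and all classes $E\subseteq D$ with index $\kappa$. Here $(c_\delta)$ is a nonnegative left fixed vector of $P_D(\kappa)$, possibly zero.
\end{Prop}

\begin{proof}
Let $\nu_t$ be the restriction of $\nu(t\,\cdot)/b(t)$ to $\R_D\setminus\{0\}$. By \eqref{tight}, a subsequence converges vaguely to a measure $\mu$ that obeys the bound in Lemma~\ref{liouville}.

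Let $\phi\ge0$ be continuous with compact support in $\R_D\setminus\{0\}$, and put $\phi_t(x)=\E\phi(\Psi(tx)/t)$. Stationarity and \eqref{influx} give
\[
\int\phi\,d\nu_t=\frac1{b(t)}\int_{\R_D}\phi_t(x/t)\,\nu(dx)+o(1).
\]
By \eqref{AL}, $\phi_t(x_t)\to K_0\phi(x)$ whenever $x_t\to x\ne0$. So $\phi_t$ converges to the continuous function $K_0\phi$, uniformly on $\eta\le|x|\le1/\eta$. In the limit $t\to\infty$ followed by $\eta\downarrow0$, the region $|x/t|>1/\eta$ contributes nothing by \eqref{tight}, and the region $|x/t|<\eta$ contributes nothing by \eqref{jump}. Hence $\int\phi\,d\mu=\int K_0\phi\,d\mu$, and Lemma~\ref{liouville} applies. Since $\mu$ has no atoms and \eqref{tight} prevents escape of mass to infinity, the first limit follows.

For the second limit, Lemma~\ref{tanaka} gives
\[
\frac{L_E(t^\kappa)}{t^\kappa b(t)}=\frac1{b(t)}\int_{\R_E}t^{-\kappa}G_{t^\kappa}(x)\,\nu(dx).
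\]
By \eqref{Gid}, \eqref{AL} and $\Delta\to0$, the functions $t^{-\kappa}G_{t^\kappa}(tx)$ converge locally uniformly on $\R_E\setminus\{0\}$ to the continuous function $G^0=V\wedge1-K_0(V\wedge1)$. They are at most one for large $|x|$, and \eqref{jump} controls the contribution of small $|x|$. So the displayed expression tends to $\int_{\R_E}G^0d\mu$.

It remains to compute this integral. On $E$ we have $c_\delta=\bar cu_\delta$ with $\bar c=\sum_{\delta\in E}c_\delta$. On the half-line of sign $\delta$, the variable $z=V(x)$ has density $\bar cu_\delta v_\delta z^{-2}$ under $\mu$. For $Y\ge0$,
\[
\int_0^1(zY-1)^+\frac{dz}{z^2}+\int_1^\infty(1-zY)^+\frac{dz}{z^2}=Y\log Y-Y+1 .
\]
Therefore $\int_{\R_E}G^0d\mu$ equals $\bar c$ times
\[
\sum_{\delta\in E}u_\delta v_\delta\,\E[Y_\delta\log Y_\delta]=\kappa m_E+\sum_{\delta,\epsilon\in E}u_\delta p_{\delta\epsilon}(\kappa)v_\epsilon(\log v_\epsilon-\log v_\delta)=\kappa m_E .
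\]
The double sum vanishes because $u$ and $v$ are fixed vectors. By Jensen's inequality, this also shows that $m_E>0$.
\end{proof}

\section{Proof of Thm.~\ref{thm1}}\label{s1}

By \eqref{qmom} and Fatou's lemma, $P(q)$ is finite. Fix $\theta\in(0,\kappa)$, fix $r\in(\kappa,q)$ satisfying \eqref{rchoice}, and put
\[
H(t)=\int_{\{|x|\le t\}}(1+|x|)^r\,\nu(dx).
\]

\emph{Step 1: $H(t)\to\infty$.} Let $\nu$ be unbounded in the leading class $E$. Let $w$ be the right Perron vector of $P_E(r)$, extended by zero, and put $W=W_{w,r}$. By \eqref{rchoice} and \eqref{KW}, we have $KW>W$ on $\{W>s\}$ for large $s$. This set has positive measure. If $W$ were integrable, stationarity and Jensen's inequality would give the contradiction
\[
\int(W-s)^+d\nu=\int K\big((W-s)^+\big)\,d\nu\ge\int_{\{W>s\}}(KW-s)\,d\nu>\int(W-s)^+d\nu .
\]

\emph{Step 2: $H(t)\le Ct^rN(t)$ for large $t$.} Now let $W=W_{w,r}$ with $(P(r)-I)w=(1,1)^\top$. The signs of the entries of $w$ do not matter. By \eqref{KW},
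\[
KW(x)-W(x)\ge\tfrac34(1+|x|)^r-C\quad\text{for all }x.
\]
Put $f(x)=W(x)\1_{\{|x|\le at\}}$ with $a,t\ge1$. For $|x|\le t$, \eqref{qmom} gives
\[
|KW(x)-Kf(x)|\le C(at)^{r-q}(1+|x|)^q\le Ca^{r-q}(1+|x|)^r .
\]
Fix $a$ so large that the last constant is at most $1/4$. Then $Kf-f\ge\frac12(1+|x|)^r-C$ for $|x|\le t$, and $|Kf-f|\le Ct^r$ everywhere. Since $\int(Kf-f)\,d\nu=0$, we obtain $H(t)\le C+Ct^rN(t)$. By Step 1, the additive constant can be dropped.

\emph{Step 3: $\int_{\{|x|>t\}}|x|^\theta d\nu\le Ct^\theta N(t)$ for large $t$.} Take $w$ as in \eqref{drift} and put $U(x)=W_{w,\theta}(x)\1_{\{|x|>t\}}$. Then $KU(x)\le\gamma U(x)$ for $|x|>t$. For $|x|\le t$,
\[
KU(x)\le Ct^{\theta-r}\,\E|\Psi(x)|^r\le Ct^{\theta-r}(1+|x|)^r .
\]
Lemma~\ref{moment} and Step 2 prove the claim.

\emph{Step 4.} We apply Proposition~\ref{scaling} with $D=\bS$ and $b=N$. Step 3 gives \eqref{tight} for $a\ge1$. For $a<1$, it follows from Step 2 and $N(at)\le N(t)+(at)^{-r}H(t)$. For $\eta<1$, the integral in \eqref{jump} is at most
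\[
C(at)^{\kappa-q}(1+\eta t)^{q-r}H(t)\le Ca^{\kappa-q}(\eta+1/t)^{q-r}\,t^\kappa N(t).
\]
So \eqref{jump} holds, and \eqref{influx} is void.

Taking $a=1$ shows that every limit vector satisfies $c_-+c_+=1$. Hence $N(at)/N(t)\to a^{-\kappa}$ along a subsequence of every sequence, which proves (a). Part (c) follows in the same way. Part (b) holds because the left fixed vectors of $P(\kappa)$ form a line unless $P(\kappa)=I$. \qed

\section{Proof of Thm.~\ref{thm2}}\label{s2}

We begin with some estimates that use neither the unboundedness of $\nu$ nor the assumption on $S$. Let $d^\pm(s)$ be the supremum of $\Delta^\pm$ on $\{s<V\le\lambda s\}$, so that $d^\pm(s)\to0$. By \eqref{defL} and Lemma~\ref{local}, for $s_0\le s\le s'\le\lambda s$,
\begin{equation}\label{incr}
-Cd^-(s)L(s)\ \le\ L(s')-L(s)-\big(S(s')-S(s)\big)\ \le\ Cd^+(s)L(s).
\end{equation}
If $\Delta^\pm$ is Dini, then $\sum_{j\ge0}d^\pm(\lambda^js)\to0$ as $s\to\infty$. We iterate \eqref{incr} along $s,\lambda s,\lambda^2s,\ldots$ and use that $S$ is nondecreasing. For large $s$ and all $s'\ge s$, this gives
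\begin{align}
L(s')&\ge(1-\varepsilon(s))\big(L(s)+S(s')-S(s)\big)&&\text{if $\Delta^-$ is Dini},\label{lower}\\
L(s')&\le(1+\varepsilon(s))\big(L(s)+S(s')-S(s)\big)&&\text{if $\Delta^+$ is Dini},\label{upper}
\end{align}
where $\varepsilon(s)\to0$. For $k\ge1$, put $a_k=\int_{\{e^{k-1}<V\le e^k\}}V\,d\nu$. By Lemma~\ref{local},
\begin{equation}\label{blocks}
a_k\le C\sup\{L(s):e^{k-1}\le s\le e^k\}\quad\text{for large }k.
\end{equation}

By \eqref{dom}, $V(\Psi(x))\st M'V(x)+B'$ on $\R_E$, where $M'=CM^\kappa$ and $B'=CB^\kappa$. The function $\psi(z)=\E[M';M'>z/2]$ is nonincreasing, and $\sum_{i\ge0}\psi(e^i)<\infty$ because $\E M'\log^+\!M'<\infty$. For $x\in\R_E$,
\begin{equation}\label{over}
\E\big[V(\Psi(x));V(\Psi(x))>s\big]\le2V(x)\,\psi\big(s/V(x)\big)+2\,\E[B';B'>s/2].
\end{equation}

\begin{Lemma}\label{conclude}
Let $1+S$ be slowly varying, and suppose that
\begin{equation}\label{almost}
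L(s')\ge c\,\big(1+L(s)+S(s')\big)\quad\text{for all large $s$ and all }s'\ge s.
\end{equation}
Then $L$ is slowly varying and \eqref{asym} holds.
\end{Lemma}

\begin{proof}
We have $S(\lambda s)-S(s)=o(1+S(s))=o(L(s))$. So \eqref{incr} shows that $L$ is slowly varying. We now verify the hypotheses of Proposition~\ref{scaling} with $D=E$, $\theta=r=\kappa$ and $b(t)=t^{-\kappa}L(t^\kappa)$. Recall that $V$ is comparable to $|x|_E^\kappa$.

By \eqref{blocks} and Potter's bounds \cite[Thm.~1.5.6]{BGT},
\[
\nu(V>s)\le C\sum_{k:\,e^k>s}e^{-k}L(e^k)\le CL(s)/s,
\]
which gives \eqref{tight}. Next,
\[
s\int_{\R\setminus\R_E}\Prob[V(\Psi(x))>s]\,\nu(dx)\le2\big(S(s)-S(s/2)\big)=o(L(s)),
\]
which gives \eqref{influx}. Finally, \eqref{blocks} and \eqref{almost} imply that $a_k\le CL(s)$ for large $s$ and all $k$ with $e^k\le s$. Thus, for $\eta<1/e$, \eqref{over} yields
\[
\int_{\R_E\cap\{V\le\eta s\}}\E\big[V(\Psi(x));V(\Psi(x))>as\big]\,\nu(dx)\le o(1)+CL(s)\sum_{i\ge0}\psi(ae^{i-1}/\eta).
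\]
The last sum tends to $0$ with $\eta$, and $L$ is eventually bounded away from zero. This gives \eqref{jump}.

By the choice of $b$, every limit vector satisfies $\kappa m\sum_\delta c_\delta=1$. It is a multiple of $u$, so it equals $u/(\kappa m)$.
\end{proof}

(a) Since $\nu$ is unbounded in $E$, Lemma~\ref{local} shows that $L(s)>0$ for some arbitrarily large $s$. With such an $s$ fixed, \eqref{lower} gives $L(s')\ge c(1+S(s'))$ for all $s'\ge s$. It also gives $L(s')\ge L(s)/2$ for all large $s$ and all $s'\ge s$. So \eqref{almost} holds, and Lemma~\ref{conclude} applies.

(b) In \eqref{lower} and \eqref{upper}, let first $s'$ and then $s$ tend to infinity. If $S$ is unbounded, this gives $L\sim S$. If $S$ is bounded, it shows that $L$ has a finite limit, which is positive by \eqref{almost}. In that case $(a_k)$ is bounded, so $\int_{\R_E}|KV-V|\,d\nu<\infty$, and the limit equals $\int_\R(KV-V)\,d\nu$.

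(c) Suppose first that \eqref{almost} holds. Then \eqref{asym} gives $\int_{\{e^n<\delta x\le e^{n+1}\}}V\,d\nu\ge c$ for large $n$ and each $\delta\in E$. Since $|\Delta|$ is monotone and not Dini, it follows that
\begin{equation}\label{diverge}
\int_{\R_E}|KV-V|\,d\nu=\infty .
\end{equation}
If $\Delta$ is eventually nonnegative, then \eqref{almost} holds by the proof of (a). So $L\to\infty$ by \eqref{diverge}, and \eqref{asym} gives the claim.

If $\Delta$ is eventually nonpositive, then $L-S$ is eventually nonincreasing, so $L$ has a finite limit. A positive limit would imply \eqref{almost} and hence \eqref{diverge}, which is incompatible with $L\ge0$. Thus $L\to0$. By \eqref{blocks}, $a_k\to0$, and so $s\,\nu(V>s)\to0$. \qed

\section{Proof of Thm.~\ref{thm3}}\label{s3}

For $\delta\in\bS$, leading or not, put
\begin{gather*}
T_\delta(s)=\int(x^\delta)^\kappa\wedge s\ \nu(dx),\qquad S_\delta(s)=\int_{\{\delta x<0\}}\E\big[(\Psi(x)^\delta)^\kappa\wedge s\big]\,\nu(dx),\\
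a^\delta_k=\int_{\{e^{k-1}<(x^\delta)^\kappa\le e^k\}}|x|^\kappa\,\nu(dx),\qquad k\ge1.
\end{gather*}
By stationarity, $S_\delta\le T_\delta$. For integers $n\ge1$,
\begin{equation}\label{Tsum}
\sum_{k\ge1}a_k^\delta\,(1\wedge e^{n-k})\le T_\delta(e^n)\le1+e\sum_{k\ge1}a_k^\delta\,(1\wedge e^{n-k}).
\end{equation}
Since $Q_{-+}\ne0$, we have $\Prob[\Psi(x)>c|x|]\ge c$ for all sufficiently negative $x$. Together with \eqref{dom0}, this gives
\begin{equation}\label{ST}
cT_-(s)-C\le S_+(s)\le C(1+T_-(s)).
\end{equation}
By \eqref{upper} and \eqref{blocks},
\begin{equation}\label{aS}
a_k^\delta\le C(1+S_\delta(e^k))\quad\text{for all }k\ge1\text{, if $\{\delta\}$ is leading.}
\end{equation}

We need one further estimate for each of the two cases with a class that is not leading.

\emph{Suppose that $p_{--}(\kappa)<1$.} For $s\ge1$, let $U(x)=\chi((x^-)^\kappa)$ with $\chi(z)=z\wedge\sqrt{sz}$. Both $p_{--}(\kappa)$ and $p_{--}(\kappa/2)$ are less than one. So \eqref{KW} gives $KU\le\gamma U+C$ on $(-\infty,0]$, with $\gamma<1$ and $C$ independent of $s$. Moreover, $z\wedge s\le\chi(z)\le\sqrt2\sum_{i\ge0}2^{-i/2}(z\wedge2^is)$. Lemma~\ref{moment} therefore yields
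\begin{equation}\label{caseA}
T_-(s)\le C\Big(1+\sum_{i\ge0}2^{-i/2}S_-(2^is)\Big).
\end{equation}

\emph{Suppose that $p_{++}(\kappa)<1$.} We use a comparison in the spirit of Grey \cite{Grey}. For $x_0\ge1$, define random variables $M_\pm\ge0$ by
\[
\Prob[M_\delta>z]=\sup_{\delta x>x_0}\Prob[\Psi(x)>z|x|],\qquad z\ge0 .
\]
By \eqref{AL}, \eqref{dom0} and dominated convergence, $\E M_\delta^\kappa\to p_{\delta+}(\kappa)$ as $x_0\to\infty$. Take $x_0$ so large that $\E M_+^\kappa<1$. With the convention $N_\delta(t/0)=0$, stationarity gives
\[
N_+(t)\le\E N_+(t/M_+)+R(t),\qquad R(t)=\E N_-(t/M_-)+\Prob[M_0(1+x_0)>t].
\]
Let $\Pi_n$ be a product of $n$ independent copies of $M_+$. Since $\Pi_n\to0$ in probability, iteration yields
\begin{equation}\label{caseB}
N_+(t)\le\sum_{n\ge0}\E R(t/\Pi_n).
\end{equation}

\begin{Lemma}\label{finite}
Under the hypotheses of (a), (b) or (c), the function $S_-$ is bounded.
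\end{Lemma}

\begin{proof}
For $0<\eta\le1/4$, put $Z_\eta=\sup_{s\ge1}s^{-\eta}(1+S_-(s))$. This is finite, because $S_-(s)\le T_-(s)\le s^\eta\int|x|^{\kappa(1-\eta)}d\nu$. Let $j=0$ in (a) and (b), and $j=1$ in (c). We claim that, with $C$ independent of $\eta$,
\begin{equation}\label{claim}
a_k^+\le CZ_\eta\,e^{\eta k}\,(k\wedge\eta^{-1})^j,\qquad k\ge1 .
\end{equation}

In (a), \eqref{caseA} gives $T_-(s)\le CZ_\eta s^\eta$. Then \eqref{claim} follows from \eqref{ST} and \eqref{aS}.

In (b) and (c), \eqref{aS} gives $a_k^-\le CZ_\eta e^{\eta k}$. In (c), \eqref{Tsum} then shows that $T_-(e^k)\le CZ_\eta e^{\eta k}(k\wedge\eta^{-1})$, and we conclude as in (a). In (b), put $\theta=\kappa(1-\eta)$. The bound on $a_k^-$ gives $N_-(t)\le CZ_\eta t^{-\theta}$ for all $t>0$, and hence $R(t)\le CZ_\eta t^{-\theta}$. Since $\E M_+^\theta\le(\E M_+^\kappa)^{3/4}<1$, \eqref{caseB} gives $N_+(t)\le CZ_\eta t^{-\theta}$. This proves \eqref{claim}.

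Let $\beta_k=\sup\{\beta(x):e^{k-1}<x^\kappa\le e^k\}$. By hypothesis, $\sum_kk^j\beta_k<\infty$. For every $k_0$ there is a constant $C(k_0)$ such that
\[
S_-(e^n)\le C(k_0)+e\sum_{k>k_0}a_k^+\,(\beta_k\wedge e^{n-k})\quad\text{for all }n\ge0 .
\]
Insert \eqref{claim}. Bound the minimum by $\beta_k$ for $k\le n+1/\eta$ and by $e^{n-k}$ otherwise. Multiplying by $e^{-\eta n}$ and taking the supremum over $n$, we obtain
\[
Z_\eta\le C'(k_0)+CZ_\eta\Big(\sum_{k>k_0}k^j\beta_k+\eta^{-1}e^{-1/(2\eta)}\Big).
\]
For a sufficiently large fixed $k_0$ and all small $\eta$, the last term is at most $Z_\eta/2$. Hence $Z_\eta\le2C'(k_0)$ for all small $\eta$. Now let $\eta\downarrow0$.
\end{proof}

(a) By Lemma~\ref{finite}, \eqref{caseA} and \eqref{ST}, $S_+$ is bounded. Apply Theorem~\ref{thm2}(b) to $\{+\}$.

\smallskip
In (b) and (c), Lemma~\ref{finite} and Theorem~\ref{thm2}(b) give $t^\kappa N_-(t)\to C_-$, with $C_->0$ exactly when $\nu$ is unbounded in $\{-\}$. It remains to treat the right tail.

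\smallskip
(b) The function $t^\kappa R(t)$ is bounded and tends to $C_-\E M_-^\kappa$. By \eqref{caseB} and dominated convergence,
\[
\limsup_{t\to\infty}t^\kappa N_+(t)\le\frac{C_-\,\E M_-^\kappa}{1-\E M_+^\kappa}.
\]
For the lower bound, define $\underline M_\delta$ like $M_\delta$, but with the right-continuous version of the infimum in place of the supremum. Again $\E\underline M_\delta^\kappa\to p_{\delta+}(\kappa)$ as $x_0\to\infty$, and
\[
N_+(t)\ge\sum_{\delta\in\bS}\E N_\delta\big(x_0\vee(t/\underline M_\delta)\big).
\]
By Fatou's lemma, the finite number $\ell=\liminf t^\kappa N_+(t)$ satisfies $\ell\ge\ell\,\E\underline M_+^\kappa+C_-\E\underline M_-^\kappa$. Let $x_0\to\infty$ in both bounds.

\smallskip
(c) If $C_-=0$, then $\nu$ is bounded in $\{-\}$. So $S_+$ is bounded by \eqref{ST}, and Theorem~\ref{thm2}(b) applies to $\{+\}$.

Let $C_->0$. Then $T_-(s)=\int_0^sN_-(z^{1/\kappa})\,dz\sim C_-\log s$. For $p>p_{-+}(\kappa)$, \eqref{KW} gives $\E(\Psi(x)^+)^\kappa\le p|x|^\kappa+C$ for $x<0$, and so
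\[
S_+(s)\le C+p\,T_-(s/p).
\]
For $0<p<p_{-+}(\kappa)$, by \eqref{AL} there is $z>0$ such that $\E[(\Psi(x)^+)^\kappa\wedge z|x|^\kappa]\ge p|x|^\kappa$ for all sufficiently negative $x$. Thus
\[
S_+(s)\ge p\int_{\{0<(x^-)^\kappa\le s/z\}}|x|^\kappa\,\nu(dx)-C=p\,T_-(s/z)-O(1).
\]
It follows that $S_+(s)\sim p_{-+}(\kappa)C_-\log s$. In particular, $1+S_+$ is slowly varying and unbounded, and $\nu$ is unbounded in $\{+\}$ because $S_+\le T_+$. Parts (a) and (b) of Theorem~\ref{thm2} now give
\[
t^\kappa N_+(t)\sim\frac{S_+(t^\kappa)}{\kappa\,p'_{++}(\kappa)}\sim\frac{p_{-+}(\kappa)}{p'_{++}(\kappa)}\,C_-\log t .
\]

(d) Both classes are leading, and we may take the same $\psi$ for both. Put $g_i=\psi(e^i)$ for $i\ge0$ and $g_i=e^i$ for $i<0$, so that $\sum_ig_i<\infty$. Lemma~\ref{tanaka}, \eqref{over} and the bound $G_s\le s$ on $\{V>s\}$ give
\begin{equation}\label{Lup}
L_\delta(e^n)\le C\Big(1+\sum_{k\ge1}a_k^\delta\,g_{n-k}\Big),\qquad\delta\in\bS .
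\end{equation}
Suppose that $N_+(t)=O(t^{-\kappa}\log t)$. Then $a_k^+=O(k)$, and so $L_+(e^n)=O(n)$. By \eqref{lower} and \eqref{ST}, $T_-(e^n)=O(n)$. Since $\sum_{i=1}^ng_{i-k}\le C(1\wedge e^{n-k})$, it follows from \eqref{Lup} and \eqref{Tsum} that
\[
\sum_{i=1}^nL_-(e^i)=O(n).
\]
By \eqref{lower}, the same holds with $S_-$ in place of $L_-$. As $S_-$ is nondecreasing, it is bounded.

This is the only consequence of the assumption on $\beta$ that was used in the proof of (c). So the conclusion of (c) holds with $C_->0$, and $a_k^+\ge ck$ for large $k$. Since $\beta$ is eventually nonincreasing and $\beta(x)\log x$ is not Dini, we get
\[
S_-(\infty)=\int_{(0,\infty)}\beta(x)x^\kappa\,\nu(dx)=\infty,
\]
a contradiction. \qed

\section{Proof of Prop.~\ref{counter}}\label{s4}

Let $A$ be zero with probability $1/2$ and otherwise uniform on $[0,M]$, with $M$ chosen so that $\E A^\kappa=1$. Put $\theta_n=\kappa+1/n$ and $c_n=(\E A^{\theta_n})^{-1/\theta_n}$, so that $c_n\uparrow1$. Starting from $t_0=1$, choose $t_n>2t_{n-1}$ so large that
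\[
p_n:=2^{-n}/\varphi(t_n)\quad\text{satisfies}\quad p_nt_n^{\theta_n}\ge t_{n-1}^{\theta_n}.
\]
This is possible because $t^{\theta_n}/\varphi(t)\to\infty$. Note that $p_{n+1}\le p_n/2$.

Let $B=t_n$ with probability $p_n$ for $n\ge1$, and $B=0$ otherwise. Then $\E\varphi(B)<\infty$. Let $Z$ be a fair sign, with $A,B,Z$ independent. Take a continuous nondecreasing function $w:[0,\infty)\to(0,1)$ with $w(t_n)=c_n$, and define
\[
\Psi(x)=Z\max\big(A\,w(|x|)\,|x|,\ B\big).
\]
Then $\Psi(x)/x\to\pm ZA$ a.s.\ as $x\to\pm\infty$. All entries of $P(\theta)$ equal $\E A^\theta/2$, so we are in Case 1 and (K) holds. The map $\Psi$ is constant on $\{A=0\}$, so there is a unique stationary law $\nu$ by Doeblin's condition. It satisfies
\[
\nu(|x|=t_n)\ge p_n/2 .
\]

Let $f(x)=(|x|\wedge t_n)^{\theta_n}$. For $|x|<t_n$, we have $w(|x|)\le c_n$ and hence $Kf(x)\le f(x)+\E f(B)$. For $|x|\ge t_n$, we have $Kf(x)\le\frac12t_n^{\theta_n}+\E f(B)$. Integration gives
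\[
\tfrac12t_n^{\theta_n}\,\nu(|x|\ge t_n)\le\E f(B)\le t_{n-1}^{\theta_n}+2p_nt_n^{\theta_n}\le3p_nt_n^{\theta_n}.
\]
Thus the atoms at $\pm t_n$ carry at least one twelfth of $\nu(|x|\ge t_n)$. So $N(t_n)\le\frac{11}{12}N(at_n)$ for all $n$ and all $a\in(0,1)$. For $a$ close to one, this is incompatible with regular variation of any index. \qed

\section{The AR(1) model with ARCH(1) errors}\label{s5}

In the discussion of this model in \cite[Sect.~10]{ABB}, the two exponents are required to be distinct in the unilateral case. They can coincide. Let
\[
\Psi(x)=0.9\,x+Z\sqrt{1+x^2},
\]
where $Z$ is uniform on $[-0.8,-0.4]$ with probability $2/3$ and uniform on $[1,2]$ otherwise. Then \eqref{bounded} holds with $\A\pm=0.9\pm Z$ and $B=|Z|$. We are in Case 2, and
\[
p_{--}(1)=p_{++}(1)=1,\qquad p_{-+}(1)=1/5 .
\]
A stationary law exists by \cite[Prop.~9.1]{ABB}. On $\{Z<0\}$ we have $\Psi(x)\le x-0.3$ for all $x$, so every stationary law is unbounded to the left. Theorem~\ref{thm3}(c) gives, with $C_->0$,
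\[
\nu((-\infty,-t))\sim\frac{C_-}{t},\qquad\nu((t,\infty))\sim\frac{C_-}{5\,\E[\A+\log\A+]}\cdot\frac{\log t}{t}.
\]

\end{document}
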